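\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\w}{\omega}
\newcommand{\W}{\Omega}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}

\begin{document}

\title{Optimal imaging beyond the diffraction limit via dark states}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which images a passive dark-state medium can form in a weak probe beam when both probe and drive are diffraction limited. We derive a bound on the efficiency of every image that includes diffraction and holds at any optical depth. We then prove that, for a strong drive, sequences of three-level cells reach this bound for every image in one or two dimensions. In particular, a peak can be made $R=1.22(1-T)\W_0/\sqrt{\g\g_{cb}}$ times narrower than the drive fringes while keeping a fraction $T$ of the whole probe power. Here $\W_0$ is the drive Rabi frequency, and $\g$ and $\g_{cb}$ are the optical and ground-state relaxation rates. The original absorptive scheme transmits at most $e^{-R^2}$.
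\end{abstract}

\maketitle

Lithography and microscopy both call for patterns finer than the available optics can project. A nonlinear medium can supply the missing spatial frequencies~\cite{hell}. Dark states suit this purpose because they change rapidly near a node of the drive field~\cite{agarwal,yavuz,gorshkov,kiffner}, and they have been used to localize and image atoms far below the wavelength~\cite{miles,subhankar}.

Li \emph{et al.}~\cite{li} showed that the effect can be passed on to light. They observed probe peaks four times narrower than the drive fringes. In their theory, which neglects diffraction, the narrowing comes from absorption and is costly. At a distance $x$ from a drive maximum of width $L$, their amplitude attenuation exponent is $\alpha_0+R^2x^2/L^2$ with $\alpha_0\ge R^2/2$. Narrowing by $R$ thus leaves at most a fraction $e^{-R^2}$ of the intensity. Later simulations shrank image features by 2 to 2.5, and a single beam by up to an order of magnitude, at transmissions of 5--20\%~\cite{verma}; an experiment followed~\cite{ding}. Adding gain gave a factor of 4 at 98\% transmission~\cite{dey}. Drive-induced lenses~\cite{moseley}, gratings~\cite{ling} and Talbot images~\cite{zhang} are also known. To our knowledge, the best efficiency for a given image has not been determined.

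Here we find that efficiency and show how to reach it. It depends on a single length $\ell$, the half-width of the absorption line at a node of the drive.

The idea is as follows. Detuning the fields in proportion to the relaxation rates moves the narrow line away from the node without broadening it. At a distance $x$ from the line, the atoms multiply the probe by $\exp[-C/(1\pm ix/\ell)]$, where $C$ measures the optical depth. In the wing, the loss exponent is $C\ell^2/x^2$ and the phase gradient has magnitude $C\ell/x^2$. The wing is therefore a prism that changes the transverse wave number by $q$ at the price of an amplitude factor $e^{-\ell|q|}$. We will see that no passive scheme has a lower price, and that such prisms can be combined to form any image.

We consider atoms in state $|b\ket$, with the Hamiltonian
\begin{align}
H/\hbar={}&\w_1|a\ket\bra a|+\w_2|c\ket\bra c|\nonumber\\
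&+\left(\W_p|a\ket\bra b|+\W_d|a\ket\bra c|+\mathrm{adj.}\right),
\end{align}
where $\W_p$ and $\W_d$ are the probe and drive Rabi frequencies, and $\w_1$ and $\w_2$ are the one- and two-photon detunings. To first order in the probe, and in retarded time, the density matrix and the paraxial field obey
\begin{align}
\dot\rho_{ab}&=-\G_{ab}\rho_{ab}-i\W_p-i\W_d\rho_{cb},\nonumber\\
\dot\rho_{cb}&=-\G_{cb}\rho_{cb}-i\W_d^*\rho_{ab},\label{mb}\\
\partial_z\W_p&=-i\eta\rho_{ab}+\frac{i}{2k}\partial_x^2\W_p.\nonumber
\end{align}
Here $\G_{ab}=\g+i\w_1$, $\G_{cb}=\g_{cb}+i\w_2$, and $\eta\ge0$ is proportional to the atomic density. In the steady state $i\eta\rho_{ab}=\kappa\W_p$, with
\be
\kappa=\eta\frac{\G_{cb}}{\G_{ab}\G_{cb}+|\W_d|^2}.\label{kappa}
\ee
This is the model of Ref.~\cite{li}, where $\w_1=\w_2$. We let the density and detunings depend freely on $z$, but not on $x$.

The optical system passes transverse wave numbers $|q|\le1/L$. The incident probe lies in this band, and the drive is any field of the form
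\be
\W_d=\sum_j\W_j(z,t)e^{iq_jx},\quad |q_j|\le\frac1L,\quad \sum_j|\W_j|\le\W_0.
\label{drive}
\ee
The sum may be an integral. For two crossing beams, $\W_0$ is the peak Rabi frequency. We define
\be
Q=\frac{\W_0}{\sqrt{\g\g_{cb}}},\qquad
\ell=L\,\mathrm{arcsinh}\frac1Q\simeq\frac LQ .
\ee
A hat denotes the unitary Fourier transform in $x$, and $\|\psi\|^2=\int|\psi|^2dx$ is the power of a field $\psi$.

Our first result is that, for incident power $P_{\rm in}$, the transmitted probe always satisfies
\be
\int e^{2\ell|q|}\,|\hat\W_{\rm out}(q)|^2dq\le e^{2\ell/L}P_{\rm in}.
\label{bound}
\ee
Limits that tie the tunability of a passive device to its loss have a long history~\cite{passive}, and Eq.~(\ref{bound}) belongs to that family. We prove it with the exponential weights of Combes and Thomas~\cite{combes}.

Let $W$ multiply each Fourier component by $e^{g(q)}$, where $g=\min(\ell|q|,g_0)$ and $g_0$ is a cutoff. Put $E=W\W_p$, $X=W\rho_{ab}$ and $Y=W\rho_{cb}$. Only the drive terms in Eq.~(\ref{mb}) fail to commute with $W$. Diffraction and detunings conserve the norms, and the two probe coupling terms cancel, so
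\begin{multline}
\partial_z\|E\|^2+\eta\,\partial_t\left(\|X\|^2+\|Y\|^2\right)\\
=-2\eta\left[\g\|X\|^2+\g_{cb}\|Y\|^2-\mathrm{Im}\bra X,VY\ket\right],
\label{balance}
\end{multline}
where $V=W\W_dW^{-1}-W^{-1}\W_dW$. The $j$th plane wave contributes to $V$ a shift of $q$ by $q_j$, multiplied by $2\W_j\sinh[g(q+q_j)-g(q)]$. The slope of $g$ is at most $\ell$, and hence
\be
\|V\|\le2\W_0\sinh(\ell/L)=2\sqrt{\g\g_{cb}} .
\ee
The bracket in Eq.~(\ref{balance}) is then at least $(\sqrt\g\|X\|-\sqrt{\g_{cb}}\|Y\|)^2\ge0$. In the steady state $\|E\|$ cannot grow with $z$. Letting $g_0\to\infty$ gives Eq.~(\ref{bound}).

For pulses, we integrate Eq.~(\ref{balance}) from a time when the coherences vanish, and energy replaces power. Transverse atomic motion does not help, since free flight and diffusion commute with $W$ and do not increase the norms. Nor do extra levels help, provided the drive does not act on $|b\ket$. In that case $X$ and $Y$ are vectors of optical and ground-state coherences, the detunings are Hermitian matrices, and $|\W_j|$ is an operator norm. Equation~(\ref{balance}) becomes an inequality in the required direction, with $\g$ and $\g_{cb}$ the smallest rates in the two groups.

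To approach the bound, we need only three-level cells in the steady state, separated by free space. Each is driven by two crossing beams,
\be
s(x)\equiv\frac{\W_d}{\sqrt{\g\g_{cb}}}=Q\sin\frac{x-x_0}{L'},\qquad L'\ge L.
\ee
The detunings are set cell by cell, through the drive frequency and uniform level shifts. When the length $z$ of a cell tends to zero at fixed optical depth $d=\eta z/\g$, the cell multiplies the probe by $e^{-f}$, with $f=\kappa z$. Because $|f|\le d$, this limit holds in norm for each incident field. No element increases the norm, so the errors of successive approximations at most add.

We use two kinds of cell. In a \emph{phase cell}, $\w_1=u\g$ and $\w_2=-u\g_{cb}$, and Eq.~(\ref{kappa}) gives
\be
f=d\,\frac{1-iu}{1+u^2+s^2}.\label{phase}
\ee
The ratio of phase to loss is $u$ at every point. Define $w$ by $Q\sinh(w/L')=\sqrt{1+u^2}$, and let $P_w(x)=w/[\pi(w^2+x^2)]$. The partial fractions of the cotangent give
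\be
\sum_mP_w(x-m\pi L')=\frac{(2\pi L')^{-1}\sinh(2w/L')}{\sinh^2(w/L')+\sin^2(x/L')}.
\label{poisson}
\ee
A phase cell therefore writes an exact Lorentzian of half-width $w$ at each node. In a \emph{prism cell}, $\w_1=-u\g$ and $\w_2=-u\g_{cb}$, and
\be
f=\frac d2\left[\frac1{1-i(u-s)}+\frac1{1-i(u+s)}\right].\label{prism}
\ee
These are the two displaced lines whose wings act as prisms.

We now treat two arrangements. The first has a parallel probe of unit intensity. It is not optimal, but it gives explicit results at finite $Q$. It is an atomic version of the Talbot array illuminator~\cite{talbot}.

Take $L'=L$, so that the period is $D=\pi L$, and an even integer $M<Q$. Choose $u>0$ with $w=L/M$, which implies $u\ge\sqrt{Q^2/M^2-1}$. For each $x_j=jD/M$, $0\le j<M$, use two thin phase cells with a node at $x_j$ and parameters $\pm u$. The stack has
\be
f(x)=\sum_j\left[\frac{\beta_j^++\beta_j^-}{u}-i(\beta_j^+-\beta_j^-)\right]\Lambda(x-x_j),
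\ee
where $\Lambda(x)=\pi w\sum_mP_w(x-mD)$ and the $\beta_j^\pm\ge0$ are proportional to the optical depths.

The matrix $\Lambda(x_m-x_j)$ is the identity plus a nonnegative matrix whose rows each sum to $\sum_{n\ne0}(1+\pi^2n^2)^{-1}<1/3$. Let $\phi_m$ be $-\pi m^2/M$, reduced to $[-\pi,\pi]$. By the Neumann series, the equations $\sum_j\Lambda(x_m-x_j)\beta_j=\phi_m$ have a solution with $|\beta_j|\le3\pi/2$. Setting $\beta_j^\pm=3\pi/4\pm\beta_j/2$ gives
\be
e^{-f(x_m)}=e^{-\alpha}e^{-i\pi m^2/M},\qquad \alpha\le2\pi/u,
\ee
with the same $\alpha$ for all $m$.

Free propagation over a distance $kD^2/(2\pi M)$ multiplies the $n$th harmonic by $e^{-i\pi n^2/M}$. The Gauss sum $\sum_je^{i\pi(j-n)^2/M}=\sqrt{iM}$ then yields
\be
\W_{\rm out}(x)=\frac1{\sqrt{iM}}\sum_je^{i\pi j^2/M}e^{-f(x-x_j)}.
\ee
At $x=x_m$ this is proportional to $\sum_je^{2\pi imj/M}$. It vanishes for $m=1,\dots,M-1$, while
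\be
|\W_{\rm out}(0)|^2=Me^{-2\alpha}\ge M\exp\left(-\frac{4\pi M}{\sqrt{Q^2-M^2}}\right).
\label{comb}
\ee
Measured between zeros, the peak is at least $M/2$ times narrower than a drive fringe. Sidelobes may remain, but the mean intensity cannot exceed one. For $Q=100$ and $M=16$, the narrowing is eightfold and the peak has more than twice the incident intensity. For $Q=1000$ and $M=100$, the narrowing is fiftyfold and the peak has more than 28 times the incident intensity. The latter $Q$ corresponds to $\g/2\pi=3$~MHz, $\g_{cb}/2\pi=300$~Hz and $\W_0/2\pi=30$~MHz.

The second arrangement has a diffraction-limited probe and gives our main result. Let $F$ be any complex image, of fixed shape as a function of $x/\ell$, normalized by
\be
\int e^{2\ell|q|}|\hat F|^2dq=1.\label{norm}
\ee
\emph{For every $\epsilon>0$ and all sufficiently large $Q$, there are a finite sequence of phase and prism cells and a probe of unit power in the band $|q|\le1/L$ such that}
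\be
\int e^{2\ell|q|}\,|\hat\W_{\rm out}-\hat F|^2dq<\epsilon.\label{main}
\ee
By Eq.~(\ref{bound}) and Fatou's lemma, no larger multiple of $F$ can be approached, even in the unweighted norm. The best efficiency for forming the image as $Q\to\infty$ is therefore exactly
\be
T=\frac{\int|\hat F(q)|^2dq}{\int e^{2\ell|q|}|\hat F(q)|^2dq}.\label{T}
\ee

The proof has four steps. We use units with $\ell=1$, so that $L/Q\to1$. After truncating and renormalizing, we may assume that $\hat F$ has bounded support. As in optimal light storage~\cite{storage}, we design the reverse process. Let $\psi$ be the field whose complex conjugate has spectrum $e^{2|q|}\hat F$. Then
\be
\int e^{-2|q|}|\hat\psi|^2dq=1.\label{psi}
\ee
We will bring $\psi$ into the band $|q|\le1/L$ with nearly unit power remaining. We repeatedly use the Fresnel integral, by which propagation over a distance $k\tau$ turns a field $\chi$ into
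\be
(i\tau)^{-1/2}e^{ix^2/2\tau}\hat\chi(x/\tau),\label{far}
\ee
with an error of norm $\|(e^{ix^2/2\tau}-1)\chi\|$ that vanishes as $\tau\to\infty$.

First, we show that slowly varying phases cost little. Let $\phi(x)$ have period $\pi L'$ and slope at most $\sigma$, and put $\ell'=\ell L'/L$, with $\sigma\ell'\le1$. As in a kinoform~\cite{kinoform}, let $n(x)=[\phi(x)+\theta]\bmod2\pi$ for a constant $\theta$. Stack phase cells with a common $u>0$ and with depths proportional to $n(x_0)$. By Eqs.~(\ref{phase}) and (\ref{poisson}), finite stacks approximate uniformly the function $f=(1/u-i)P_w*n$, where $*$ denotes convolution. For this function,
\be
|e^{-f}-e^{i(\phi+\theta)}|\le2\pi/u+|P_w*n-n|.
\ee
The average of $|n(x-y)-n(x)|^2$ over $\theta$ is $\zeta(2\pi-\zeta)$, where $\zeta=[\phi(x-y)-\phi(x)]\bmod2\pi$. This is at most $\pi^2$ and at most $2\pi\sigma|y|$, hence at most their geometric mean. Jensen's inequality bounds the average of $|P_w*n-n|^2$ at every $x$ by
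\be
\int P_w(y)\,\pi\sqrt{2\pi\sigma|y|}\,dy=2\pi^{3/2}\sqrt{\sigma w}.
\ee
Concavity of arcsinh gives $w\le\ell'\sqrt{1+u^2}$. Choose $u=(\sigma\ell')^{-1/5}$. For any field $\chi$, some $\theta$ does as well as the average, and so
\be
\|(e^{-f}-e^{i(\phi+\theta)})\chi\|\le C_0(\sigma\ell')^{1/5}\|\chi\|,
\label{plate}
\ee
with $C_0$ an absolute constant. We call this stack a phase plate, and omit constant phases below.

Second, we compress the spectrum of $\psi$ with prism cells having $L'=L$ and $x_0=0$. As $Q\to\infty$, $s(x)\to x$ pointwise. By dominated convergence, we may therefore set $s=x$ in any finite sequence of cells whose parameters do not depend on $Q$.

Let a field $\chi$ propagate a distance $k\tau$ and then cross a cell with $u=\tau p$ and $d=2\mu\tau^2$, where $p,\mu>0$. At $x=\tau q$ with $q\ne\pm p$, Eq.~(\ref{prism}) gives, as $\tau\to\infty$, $\mathrm{Re}f\to h_+(q)$ and $f(x+\xi)-f(x)\to i\xi h_-(q)$, where
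\be
h_\pm(q)=\mu\left[\frac1{(p-q)^2}\pm\frac1{(p+q)^2}\right].
\ee
Equation~(\ref{far}) and dominated convergence show that the output $\chi_\tau$ satisfies
\begin{multline}
\int e^{iq\xi}|\hat\chi_\tau|^2dq=\int\chi_\tau^*(x)\chi_\tau(x+\xi)\,dx\\
\longrightarrow\int e^{i\xi[q-h_-(q)]}e^{-2h_+(q)}|\hat\chi(q)|^2dq .
\end{multline}
By L\'evy's continuity theorem, the power spectrum converges weakly to the one given by a simple rule: the power at $q$ moves to $q-h_-(q)$ and is multiplied by $e^{-2h_+(q)}$. This rule is continuous under weak convergence, because $e^{-2h_+}$ vanishes at $q=\pm p$. Choosing the distances one after another, we can thus realize any finite sequence of such rules as accurately as we wish.

Fix a small $\delta>0$. If the spectrum lies in $|q|\le B$ with $B\ge\delta$, take
\be
p=B+\delta,\qquad \mu=\delta^3/4 .
\ee
Within the band, $0\le h_-'\le4\mu/\delta^3=1$. The odd map $q\mapsto q-h_-$ therefore preserves order and lowers $|q|$ by exactly $|h_-|$. Moreover,
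\be
h_-(B)\ge\frac{2\delta}9,\qquad h_+-|h_-|\le\frac{\delta^3}{2p^2}.
\label{step}
\ee
Repeat with the new edge $B-h_-(B)$ until the edge is below $\delta$. Counting back from the last cell, $j=0$, the $j$th cell has $p\ge2\delta(9+j)/9$. The total amplitude loss exponent of a component that starts at $q$ is then at most
\be
|q|+\frac{81\delta}8\sum_{j\ge0}\frac1{(9+j)^2}<|q|+2\delta .
\ee
By Eq.~(\ref{psi}), a power of at least $e^{-4\delta}$ survives. Hence, for all large $Q$, a fixed sequence of cells brings $\psi$ within $\delta$ in norm of a field $\psi_1$ with spectrum in $|q|\le\delta$ and $\|\psi_1\|\ge1-3\delta$. This field does not depend on $Q$.

Third, two lenses reduce the bandwidth from $\delta$ to below $1/L$. Propagate $\psi_1$ with $\tau_1=L/\delta$. The error in Eq.~(\ref{far}) vanishes as $Q\to\infty$. The field (\ref{far}) is confined to $|x|\le L$, where its quadratic phase has slope at most $\delta$. Continue that phase as a constant over the rest of the period $\pi L$, and cancel it with a phase plate. Up to an error $O(\delta^{1/5})$, the result is
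\be
\psi_2(x)=\tau_1^{-1/2}\hat\psi_1(x/\tau_1),
\ee
which vanishes for $|x|>L$. Implied constants depend only on $F$.

Next propagate with $\tau_2=L^2/\delta$. The error in Eq.~(\ref{far}) is at most $\delta\|\psi_2\|/2$. The field (\ref{far}) now has a fixed shape as a function of $x/L$. Apart from a remainder of norm $\delta$, it lies in $|x|\le NL$, with $N\ge1$ independent of $Q$. Cancel its quadratic phase there with a plate having $L'=NL$. For this plate $\sigma\ell'=N^2\delta/L$, which vanishes as $Q\to\infty$. The result is close to
\be
\psi_3(x)=\tau_2^{-1/2}\hat\psi_2(x/\tau_2),
\ee
whose spectrum $\tau_2^{1/2}\psi_2(-\tau_2q)$ lies in $|q|\le\delta/L$. Give all cells sufficiently small nonzero lengths, and let $S$ be the transfer operator of the whole sequence. For large $Q$,
\be
\|S\psi-\psi_3\|=O(\delta^{1/5}),\qquad\|\psi_3\|\ge1-3\delta.
\ee

Fourth, we reverse the order of the elements and send in the probe $\W_{\rm in}=\psi_3^*/\|\psi_3\|$. Each element has a symmetric kernel, because its generator $i\partial_x^2/2k-\kappa(x)$ does. The reversed sequence is therefore the transpose of $S$, and
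\be
\int e^{2|q|}\hat F^*\hat\W_{\rm out}\,dq=\int\psi\,\W_{\rm out}\,dx=\int(S\psi)\,\W_{\rm in}\,dx .
\ee
The real part of the last integral is at least $1-O(\delta^{1/5})$. Expanding the square and using Eqs.~(\ref{bound}) and (\ref{norm}), we obtain
\be
\int e^{2|q|}|\hat\W_{\rm out}-\hat F|^2dq\le e^{2/L}-1+O(\delta^{1/5}).
\ee
Taking $\delta$ small and then $Q$ large proves Eq.~(\ref{main}). The aberrations of the prisms never had to be calculated, since the bound forces an output with this overlap to have the right shape.

Both results extend to two transverse dimensions. The proof of Eq.~(\ref{bound}) is unchanged, with $|q|$ the length of the vector $\mathbf q$. Each lens becomes a pair of phase plates, one for each axis. Each prism cell becomes a stack of total depth $\mu\tau^2$ with evenly distributed fringe normals $\mathbf n$; finitely many directions approximate the average at each $\tau$. Averaging $(p-\mathbf n\cdot\mathbf q)^{-2}$ and $\mathbf n(p-\mathbf n\cdot\mathbf q)^{-2}$ gives, for $|q|<p$, the loss and the inward radial deflection
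\be
h_+=\frac{\mu p}{(p^2-q^2)^{3/2}},\qquad h_-=\frac{\mu|q|}{(p^2-q^2)^{3/2}}.
\ee
The power outside $|q|\le B+\delta/2$ is arbitrarily small and may be discarded before each step. Take $p=B+\delta$ and $\mu=\delta^{5/2}p^{1/2}/3$. Since $p^2-q^2\ge\delta p$ in the band, we again have $0\le h_-'\le1$. Equation~(\ref{step}) is replaced by $h_-(B)\ge\delta/17$ and $h_+-h_-\le\delta^2/(3p)$. The excess losses sum to $O(\delta\ln\delta^{-1})$, and the rest of the proof goes through.

Thus Eq.~(\ref{T}) fixes the trade between resolution and efficiency. Consider the one-dimensional peak $F\propto1/(x^2+r^2)$ with $r>\ell$, which has no sidelobes. Its spectrum is proportional to $e^{-r|q|}$, so $T=1-\ell/r$. The full width at half maximum of its intensity is $2(\sqrt2-1)^{1/2}r$, and that of a drive fringe is $\pi L/2$. For large $Q$ the narrowing factor is
\be
R\simeq1.22\,(1-T)\,\frac{\W_0}{\sqrt{\g\g_{cb}}}.\label{R}
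\ee
At any fixed $T<1$ it grows in proportion to the drive amplitude. Absorptive narrowing stays of order $\sqrt{\ln(1/T)}$ however strong the drive is.

No other shape concentrates the light faster. The Cauchy--Schwarz inequality and Eq.~(\ref{bound}) give
\be
|\W_{\rm out}(x)|^2\le\frac{e^{2\ell/L}}{2\pi\ell}P_{\rm in}.\label{peak}
\ee
The same inequality shows that Eq.~(\ref{main}) implies uniform convergence. The peak with $r=2\ell$ and $T=1/2$ therefore attains Eq.~(\ref{peak}) in the limit. It is $Q/2$ times brighter than the best focus of the optical system alone, whose intensity is $P_{\rm in}/\pi L$.

These results are theoretical, and their scope is that of Eq.~(\ref{mb}). The bound does not cover the strong probe of Ref.~\cite{verma} or the gain of Ref.~\cite{dey}. The paraxial equation requires $k\ell\gg1$, so the limit that is beaten is that of the optical system, as in the experiment of Li \emph{et al.} Both arrangements assume atoms at rest and many optically dense cells. The first needs a total depth of about $3\pi Q/2$ when $1\ll M\ll Q$. For the second we have not estimated the depth, the length, or the value of $Q$ needed for a given accuracy.

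In conclusion, we have bounded the efficiency with which a passive dark-state medium can form any image in a weak probe, and have shown that three-level atoms and two-beam fringes reach the bound for a strong drive. The exponential loss of absorptive narrowing is avoidable. At best, the sharp cutoff of the optical system is replaced by the amplitude factor $e^{-\ell|q|}$. How closely a few cells can approach this limit remains open, and is the natural question for an experiment.

\end{document}
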